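\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\nh}{\nabla_H}
\newcommand{\Lh}{\Delta_H}
\newcommand{\TT}{\mathcal T}
\newcommand{\pz}{\partial_z}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with $H^1$ initial data]
{Global well-posedness and ill-posedness of the 3D primitive equations with
horizontal viscosity and vertical diffusivity: $H^1$ initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations; horizontal viscosity; vertical diffusivity;
global well-posedness; Dini continuity; norm inflation.}
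\subjclass[2020]{35Q35, 35Q86, 35R25, 76D03, 86A10.}

\begin{abstract}
We study the three-dimensional primitive equations in which viscosity acts only
horizontally and thermal diffusion only vertically. We prove that initial data
$(v_0,T_0)\in H^1$ generate a unique global strong solution, provided that $T_0$
satisfies a Dini condition in the horizontal variables. No condition beyond $H^1$
regularity is placed on the velocity, and neither $v_0$ nor $T_0$ has to be bounded.
We also prove that the problem is ill-posed in $H^1$ itself: there are continuous
$T_0\in H^1$ for which, with $v_0=0$, no strong solution exists on any time interval.
For temperatures with modulus of continuity $|\log r|^{-\gamma}$, global
well-posedness holds if $\gamma>1$, and norm inflation in $H^1$ occurs if $\gamma<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations describe large-scale oceanic and atmospheric flows under
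the Boussinesq and hydrostatic approximations. In such flows horizontal eddy
viscosity dominates vertical eddy viscosity, which leads to models with only partial
dissipation. This paper concerns the system
\begin{gather}
\partial_tv+(v\cdot\nh)v+w\pz v-\Lh v+f_0\vec k\times v
+\nh\Big(p_s-\int_{-h}^zT\,d\xi\Big)=0,\label{eqv}\\
\int_{-h}^h\nh\cdot v\,dz=0,\qquad w=-\int_{-h}^z\nh\cdot v\,d\xi,\label{eqw}\\
\partial_tT+v\cdot\nh T+w\pz T-\pz^2T=0.\label{eqT}
\end{gather}
Here $x=(x_1,x_2)$ and $z$ are the horizontal and vertical variables, and $\nh$,
$\Lh$ act in $x$. The unknowns are the velocity $(v,w)$, the temperature $T$ and the
surface pressure $p_s(x,t)$. The constant $f_0$ is the Coriolis parameter, and
$\vec k\times v=(-v^2,v^1)$.

For full viscosity and diffusivity, weak solutions were constructed by
Lions--Temam--Wang \cite{LTW}, and global well-posedness in $H^1$ is due to
Cao--Titi \cite{CT07}. Full viscosity with partial diffusivity was treated in
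\cite{CT12,CLT14a,CLT14b}; see also Li--Yuan \cite{LY}. Cao--Li--Titi \cite{CLT16}
showed that vertical viscosity can be dropped when the diffusivity is horizontal.
For that model they later obtained global solutions for data in $H^1\cap L^\infty$
with $\pz v_0\in L^q$, $q>2$ \cite{CLT17}. Hussein--Saal--Wrona \cite{HSW} weakened
these assumptions for the equations without temperature, with no-slip lateral
boundary conditions, but their global result for large data still requires
$\pz v_0\in L^q$, $q>2$.

For system \eqref{eqv}--\eqref{eqT}, global well-posedness was first proved by
Cao--Li--Titi \cite{CLT20}, with $v_0\in H^2$. The best result known to us is that of
Cao--Li--Titi--Wang \cite{CLTW}. It assumes, for some $q\in(2,\infty)$, that
\begin{equation}\label{old}
(v_0,T_0)\in H^1\cap L^\infty,\qquad(\pz v_0,\nh T_0)\in L^q,\qquad
v_0\in L^1_z(B^1_{q,2}).
\end{equation}
It is natural to ask whether $(v_0,T_0)\in H^1$ is enough, as it is with full
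dissipation. We show that the answer is yes for the velocity and no for the
temperature, and we determine, on the logarithmic scale, how much continuity of the
temperature is needed.

As in \cite{CLT20,CLTW}, let $\Omega=M\times(-h,h)$, where $M=(0,1)^2$ is identified
with $\mathbb R^2/\mathbb Z^2$, and impose
\begin{gather}
v,T\text{ are periodic in }x,z,\quad v\text{ is even and }T\text{ is odd in }z,
\label{bc}\\
(v,T)|_{t=0}=(v_0,T_0).\label{ic}
\end{gather}
We call $(v_0,T_0)\in H^1(\Omega)$ \emph{admissible} if it satisfies \eqref{bc} and
$\int_{-h}^h\nh\cdot v_0\,dz=0$. We write $\|f\|_p$ for the norm of $L^p(\Omega)$,
and $\|f\|_{p,m}$ for the norm of $L^p_z((-h,h);L^m(M))$. The horizontal modulus of
continuity and its Dini integral are
\[
\omega_q(r;f)=\Big\|\operatorname*{ess\,sup}_{|x-y|\le r}|f(x,z)-f(y,z)|
\Big\|_{L^q(-h,h)},\qquad [f]_q=\int_0^1\omega_q(r;f)\frac{dr}r .
\]
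For continuous periodic $f$ and $\gamma>0$ we also set, with $X,Y\in\mathbb R^3$,
\[
\|f\|_{\log,\gamma}=\|f\|_\infty+\sup_{0<|X-Y|\le1}|f(X)-f(Y)|
\Big(\log\frac e{|X-Y|}\Big)^\gamma .
\]

\begin{definition}\label{def}
A pair $(v,T)\in C([0,\TT];L^2(\Omega))$ is a strong solution on $(0,\TT)$ if it
satisfies \eqref{bc}--\eqref{ic}, if
\[
\mathcal S_\TT(v,T):=\|(v,T)\|_{L^\infty(0,\TT;H^1)}
+\|(\nh v,\pz T)\|_{L^2(0,\TT;H^1)}+\|(\partial_tv,\partial_tT)\|_{L^2(0,\TT;L^2)}
\]
is finite, and if \eqref{eqv}--\eqref{eqT} hold a.e., for some
$p_s\in L^2(0,\TT;H^1(M))$. It is a global strong solution if this holds for every
$\TT<\infty$.
\end{definition}

\begin{theorem}\label{thm1}
Let $(v_0,T_0)\in H^1(\Omega)$ be admissible, and assume that $[T_0]_q<\infty$ for
some $q\in(2,\infty)$. Then \eqref{eqv}--\eqref{eqT}, \eqref{bc}--\eqref{ic} has a
global strong solution, and this is the only strong solution on any interval
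$(0,\TT)$. If $\|(v_0,T_0)\|_{H^1}+[T_0]_q\le M_0$, then
\begin{equation}\label{main}
\mathcal S_\TT(v,T)+\sup_{0<t\le\TT}
\Big([T(t)]_q+t^{\frac1{2q}}\|T(t)\|_\infty\Big)\le C(q,h,f_0,M_0,\TT).
\end{equation}
On the set of such data, the solution map is continuous from $L^2(\Omega)$ to
$C([0,\TT];L^2(\Omega))$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $v_0=0$.

(i) For every $\gamma\in(0,1)$ and $\varepsilon>0$ there is a smooth admissible $T_0$
whose solution satisfies
\[
\|T_0\|_{H^1}+\|T_0\|_{\log,\gamma}\le\varepsilon,\qquad
\sup_{0\le t\le\varepsilon}\|\nh T(t)\|_2\ge\frac1\varepsilon .
\]

(ii) Let $\mathcal X$ be the closure, in the norm
$\|\cdot\|_{H^1}+\|\cdot\|_{\log,1/2}$, of the smooth periodic functions that are odd
in $z$ and invariant under $x\mapsto-x$. For all $T_0$ outside a meagre subset of
$\mathcal X$, there is no strong solution on $(0,\TT)$ for any $\TT>0$.
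\end{theorem}

\begin{remark}
(i) By Morrey's inequality, $\omega_q(r;T_0)\le Cr^{1-2/q}\|\nh T_0\|_q$. Thus
Theorem \ref{thm1} covers all data satisfying \eqref{old}. It removes the four
conditions $v_0\in L^\infty$, $\pz v_0\in L^q$, $v_0\in L^1_z(B^1_{q,2})$ and
$T_0\in L^\infty$, and it weakens $\nh T_0\in L^q$ to a Dini condition. For data
satisfying \eqref{old}, our solution coincides by uniqueness with that of
\cite{CLTW}, and so has the additional $L^q$ regularity proved there.

(ii) The choice $T_0=0$ gives global well-posedness of the periodic primitive
equations with only horizontal viscosity for every admissible $v_0\in H^1$.

(iii) The data in Theorem \ref{thm2}(ii) satisfy \eqref{old} with $q=2$. Hence the
theorem of \cite{CLTW} is false at that endpoint.

(iv) Since $[T_0]_q\le C\|T_0\|_{\log,\gamma}$ for $\gamma>1$, the exponent
$\gamma=1$ is the threshold for the validity of an $H^1$ estimate. We do not decide
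the case $\gamma=1$. For $\frac12<\gamma<1$ we prove norm inflation, but not
non-existence.
\end{remark}

Three difficulties arise. The first is the absence of vertical viscosity. In
\cite{CLT17,CLTW} the quantity $\|v\|_\infty$ is controlled by a logarithmic Sobolev
inequality, which couples $\pz v$ to the horizontal derivatives of $v$; the
assumption $\pz v_0\in L^q$ is used to close the coupled estimates. We use the same
bound $\|v\|_r\le C\sqrt r$, but apply it to $\|v\|_{\infty,r}$ with
$r\approx\log\|\pz v\|_2$. This gives a closed inequality for $\|\pz v\|_2$ alone.

The second difficulty is to propagate a modulus of continuity of $T$. As in
\cite{CLT20,CLTW}, we use the auxiliary functions $\eta,\theta$ and split the velocity
into a smoother part and a part $v_T$ determined by the temperature. The latter is
related to $T$ much as velocity is related to vorticity in the two-dimensional Euler
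equations, and our last step follows the argument for Dini continuous vorticity
of Beir\~ao da Veiga \cite{BdV} and Koch \cite{Koch}. The obstacle here is the term
$w\pz T$, because $w$ is no more regular in $x$ than $T$. We double the horizontal
variable and absorb this term with an auxiliary function of Bernstein type. A short
initial layer, whose length depends on the scale considered, is treated separately.
This is what makes the Besov condition in \eqref{old} unnecessary.

The third difficulty concerns Theorem \ref{thm2}. The mechanism is the large strain
at a stagnation point discovered for the Euler equations by Bourgain--Li \cite{BL};
see also Elgindi--Jeong \cite{EJ}. Our expansion of the velocity goes back to
Kiselev--\v Sver\'ak \cite{KS} and Elgindi \cite{El}, and leading order models have
been used to prove ill-posedness in, e.g., \cite{SK}. In our system the strain depends
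on $z$, and the horizontal layers are coupled by $w$ and by diffusion. Assuming an
$H^1$ bound, we derive by compactness a limit system in which $w$ and the diffusion
disappear, and we show that this system violates the bound. Periodic repetition of
the data then gives the whole range $\gamma<1$.

Section \ref{sec2} contains preliminary lemmas, and Section \ref{sec3} the a priori
estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and
\ref{sec5}, respectively. The value of the constant $C$ may change at each occurrence.

\section{Preliminaries}\label{sec2}

The operator $\Lh^{-1}$ is always applied after the mean over $M$ has been subtracted.
The first lemma lists standard facts: the Gagliardo--Nirenberg, Sobolev and trace
inequalities, the Br\'ezis--Gallouet inequality \cite{BG}, and the Dini estimate for
singular integrals.

\begin{lemma}\label{lemineq}
For periodic functions $f$ on $\Omega$,
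\begin{align}
\|f\|_{2,m}&\le C\|f\|_2^{2/m}(\|f\|_2+\|\nh f\|_2)^{1-2/m},\qquad2\le m\le6,
\label{GN}\\
\|f\|_{\infty,m}&\le C(\|f\|_{2,m}+\|\pz f\|_{2,m}),\qquad
\|f\|_{\infty,4}\le C\|f\|_{H^1},\label{tr}\\
\|f\|_{2,\infty}&\le C\sqrt{\log\lambda}\,(\|f\|_2+\|\nh f\|_2)
+C\lambda^{-1}\|\nh^2f\|_2,\qquad\lambda\ge2,\label{BG}
\end{align}
with $C$ depending only on $h$. If $f$ is odd in $z$, the term $\|f\|_{2,m}$ in
\eqref{tr} may be omitted. If a function $g$ on $M$ has modulus of continuity $\omega$,
then
\begin{equation}\label{dini}
\|\nh^2\Lh^{-1}g\|_{L^\infty(M)}\le C\int_0^1\omega(r)\frac{dr}r .
\end{equation}
\end{lemma}

\begin{lemma}\label{lemheat}
Let $0<t\le\TT$, $j\in\{0,1\}$ and $1\le m\le r\le\infty$. On $M$ one has
\begin{gather*}
\|\nh^je^{t\Lh}g\|_{L^r}\le Ct^{-\frac j2-\frac1m+\frac1r}\|g\|_{L^m},\qquad
\|\nh^je^{t\Lh}g\|_{C^{1/4}}\le Ct^{-\frac j2-\frac1m-\frac18}\|g\|_{L^m},\\
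\int_0^\TT\|e^{t\Lh}g\|_{L^\infty}^2dt\le C\|g\|_{L^2}^2,
\end{gather*}
where $C$ depends only on $\TT$.
\end{lemma}

\begin{proof}
The first two bounds are classical. Let $c_j$ be the $\ell^2$ norm of $\hat g(k)$ over
$2^j\le|k|<2^{j+1}$. Then
$\|e^{t\Lh}g\|_{L^\infty}\le|\hat g(0)|+C\sum_j2^jc_je^{-4^jt}$. The square of this sum
has time integral at most $\sum_{j,l}2^{-|j-l|}c_jc_l\le C\|g\|_{L^2}^2$.
\end{proof}

The next lemma combines the maximum principle in the horizontal variables with an
energy estimate in $z$. The bound does not depend on the horizontal drift.

\begin{lemma}\label{lemcomp}
Let $p\in(1,\infty)$. Let $\Psi(X,z,t)$ be a bounded function on
$\mathbb T^d\times(\mathbb R/2h\mathbb Z)\times(t_0,t_1)$, with
$\partial_t\Psi,\nabla_X\Psi,\pz^2\Psi\in L^2$, such that
\[
\partial_t\Psi+b\cdot\nabla_X\Psi+b_3\pz\Psi-\pz^2\Psi\le c(z,t)\Psi_++F(z,t).
\]
Assume that $b$ is bounded, $\nabla_X\cdot b,\,b_3\in L^2_tL^\infty$,
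$0\le c\in L^2_tL^2_z$ and $0\le F\in L^1_tL^p_z$. Then
\[
\|\Psi_+(t)\|_{L^p_zL^\infty_X}\le\Gamma(t),\qquad
\int_{t_0}^t\|\Psi_+\|_{L^\infty}^{2p}\,ds\le C\,\Gamma(t)^{2p},
\]
where $C$ depends only on $p$ and $h$, and
\[
\Gamma(t)=e^{C\int_{t_0}^t(1+\|b_3\|_{L^\infty}^2+\|c\|_{L^2_z}^2)ds}
\Big(\|\Psi_+(t_0)\|_{L^p_zL^\infty_X}+\int_{t_0}^t\|F\|_{L^p_z}ds\Big).
\]
\end{lemma}

\begin{proof}
For $k\ge3$ and $\epsilon>0$ put
\[
m=\Big(\epsilon+\int\Psi_+^k\,dX\Big)^{1/k},\qquad
I=\int\Psi_+^{k-2}|\pz\Psi|^2dX,\qquad J=m^{2-k}I-|\pz m|^2 .
\]
The Cauchy--Schwarz inequality gives $J\ge0$. Let $W=\|b_3\|_{L^\infty}$ and
$c_k=c+k^{-1}\|\nabla_X\cdot b\|_{L^\infty}$. Multiplying the inequality by
$\Psi_+^{k-1}$ and integrating in $X$, we find
\[
\tfrac1k(\partial_t-\pz^2)m^k+(k-1)I\le Wm^{k/2}I^{1/2}+c_km^k+Fm^{k-1}.
\]
After division by $m^{k-1}$ this yields
\[
\partial_tm-\pz^2m+(k-1)\frac Jm\le W(|\pz m|+\sqrt J)+c_km+F,
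\]
and hence $\partial_tm-\pz^2m\le W|\pz m|+(c_k+W^2)m+F$. Multiply by $m^{p-1}$,
integrate in $z$, and set $\varphi=m^{p/2}$. Since
$\|\varphi\|_{L^4_z}^2+\|\varphi\|_{L^\infty_z}^2
\le C\|\varphi\|_{L^2_z}\|\varphi\|_{H^1_z}$, Young's inequality gives
\[
\ddt\|m\|_{L^p_z}^p+\frac{p-1}p\|\pz\varphi\|_{L^2_z}^2
\le C(1+W^2+\|c_k\|_{L^2_z}^2)\|m\|_{L^p_z}^p+p\|F\|_{L^p_z}\|m\|_{L^p_z}^{p-1}.
\]
Gr\"onwall's inequality bounds $\|m\|_{L^p_z}$ and $\int\|\varphi\|_{H^1_z}^2ds$, and
$\|m\|_{L^\infty_z}^{2p}\le C\|\varphi\|_{L^2_z}^2\|\varphi\|_{H^1_z}^2$. It remains to
let $\epsilon\to0$ and then $k\to\infty$.
\end{proof}

In the next lemma, and in Section \ref{sec5}, horizontal vectors are regarded as
complex numbers. The lemma is a version of the expansions in \cite{KS,El}.

\begin{lemma}\label{lemBS}
Let $n\in\mathbb N$, and let $g\in L^\infty(M)$ be $\frac1n$-periodic in $x_1,x_2$,
with $g(-x)=g(x)$. For $0<|x|\le\frac1{4n}$,
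\[
\Big|\nh\Lh^{-1}g(x)+\frac{\bar x}{2\pi}\int_{|x|<|y|<\frac1{4n}}
\frac{g(y)}{\bar y^2}\,dy\Big|\le C|x|\,\|g\|_{L^\infty},
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By scaling, we may take $n=1$. On $[-\frac34,\frac34]^2$ the gradient of the periodic
Green function is $1/(2\pi\bar x)$ plus a smooth function. Also
$\nh\Lh^{-1}g(0)=0$ by symmetry. Up to an admissible error, therefore,
\[
\nh\Lh^{-1}g(x)=\frac1{2\pi}\int_{[-\frac12,\frac12]^2}
\Big(\frac1{\bar x-\bar y}+\frac1{\bar y}\Big)g(y)\,dy .
\]
The region $|y|\le2|x|$ contributes $O(|x|\|g\|_{L^\infty})$. Elsewhere the kernel
equals $-\bar x/\bar y^2+O(|x|^2|y|^{-3})$. Changing the domain of integration to the
one in the statement produces another error $O(|x|\|g\|_{L^\infty})$.
\end{proof}

Finally, we record a compactness property.

\begin{lemma}\label{lemcpt}
A sequence of strong solutions with $\mathcal S_\TT\le K$ has a subsequence that
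converges in $C([0,\TT];L^2)$ to a strong solution with $\mathcal S_\TT\le K$.
\end{lemma}

\begin{proof}
The Aubin--Lions lemma \cite[Corollary 4]{Simon} gives a subsequence converging in
$C([0,\TT];L^2)$, and the bound passes to the limit by lower semicontinuity. For
$f=v,T$, write the advection term as $\nh\cdot(vf)+\pz(wf)$. As $w$ converges weakly
in $L^2$, the equations hold in the limit. By Lemma \ref{lemineq}, the advection term
in \eqref{eqv} is in $L^2(0,\TT;L^2)$, and so the same is true of $\nh p_s$.
\end{proof}

\section{A priori estimates}\label{sec3}

We rely on the following result.

\begin{proposition}[{\cite[Theorem 1.1 and Proposition 3.2]{CLT20}; see also
\cite[Propositions 3.1 and 3.2]{CLTW}}]\label{propCLT}
Admissible data $(v_0,T_0)\in H^2(\Omega)$ generate a unique global solution such
that, for every $\TT$,
\[
(v,T)\in L^\infty(0,\TT;H^2),\quad(\nh v,\pz T)\in L^2(0,\TT;H^2),\quad
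(\partial_tv,\partial_tT)\in L^2(0,\TT;H^1).
\]
Moreover, $\sup_{0\le t\le\TT}\|v\|_r\le C\sqrt r$ for all $r\in[4,\infty)$, where $C$
depends only on $h$, $f_0$, $\TT$ and an upper bound for $\|(v_0,T_0)\|_\infty$.
\end{proposition}

We call these solutions \emph{regular}. Throughout this section $(v,T)$ is a regular
solution, $q\in(2,\infty)$ and $\TT\ge1$ are fixed, and
\begin{equation}\label{M1}
\|(v_0,T_0)\|_{H^1}+\|T_0\|_{q,\infty}\le M_1 .
\end{equation}
Unless stated otherwise, constants depend only on $q,h,f_0,M_1$ and $\TT$. The $L^r$
norms of $T$, $2\le r\le\infty$, are nonincreasing in time. Together with the energy
identity and the embedding $H^1\subset L^6$, this gives
\begin{equation}\label{basic}
\sup_{0\le t\le\TT}(\|v\|_2+\|T\|_6)+\int_0^\TT\|(\nh v,\pz T)\|_2^2dt\le C .
\end{equation}

Write $\widetilde f=f-\frac1{2h}\int_{-h}^hf\,dz$, and let
$\mathcal If=\big(\int_{-h}^zf\,d\xi\big)^{\sim}$. Following \cite{CLT20,CLTW}, set
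\begin{gather*}
u=\pz v,\qquad\Phi=\mathcal IT,\qquad\eta=\nh\cdot v+\Phi,\qquad
\theta=\nh^\perp\cdot v,\\
v_T=-\nh\Lh^{-1}\Phi,\qquad v_s=v-v_T,
\end{gather*}
where $\nh^\perp=(-\partial_2,\partial_1)$. With
$\mathcal N=(v\cdot\nh)v+wu+f_0\vec k\times v$, equations \eqref{eqv}--\eqref{eqT} give
\begin{align}
\partial_tu-\Lh u&=-\pz\mathcal N+\nh T,\label{equ}\\
\partial_t\theta-\Lh\theta&=-\nh^\perp\cdot\mathcal N,\notag\\
\partial_t\eta-\Lh\eta&=-\nh\cdot\big(\widetilde{\mathcal N}+\mathcal I(vT)\big)
+\pz T-\widetilde{wT}.\notag
\end{align}
The entries of $\nh v_s=\nh\nh\Lh^{-1}\eta+\nh\nh^\perp\Lh^{-1}\theta$ are horizontal
Riesz transforms of $\eta$ and $\theta$. Therefore the vector
$\zeta=(\eta,\theta,\nh v_s)$ satisfies an equation
\begin{equation}\label{eqzeta}
\partial_t\zeta-\Lh\zeta=\nh\cdot G+F,
\end{equation}
where $G$ and $F$ consist of the terms above and their Riesz transforms. Put
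\[
U_m=\|v\|_{2,m}+\|u\|_{2,m},\qquad Z_m=1+\|\zeta\|_{2,m}.
\]
By \eqref{basic}, $\|\Phi\|_{\infty,6}+\|\nh v_T\|_{\infty,6}\le C$. For $m=4,6$ it
follows that $\|\nh v\|_{2,m}+\|w\|_{\infty,m}\le CZ_m$, while
$\|v\|_{\infty,m}\le CU_m$ by \eqref{tr}. Hence
\begin{equation}\label{GF}
\|G\|_{2,m/2}\le CU_mZ_m\quad(m=4,6),\qquad\|F\|_2\le C(\|\pz T\|_2+Z_4).
\end{equation}

\subsection{Anisotropic parabolic estimates on $\eta$ and $\theta$}

\begin{proposition}\label{proppar}
Let $t_1\le\TT$, and suppose that
\[
\sup_{0\le t\le t_1}\|u\|_2^2+\int_0^{t_1}\|\nh u\|_2^2dt\le R.
\]
Then, with $C$ depending also on $R$,
\begin{gather}
\sup_{0\le t\le t_1}\big(\|v\|_{H^1}^2+\|\zeta\|_2^2\big)
+\int_0^{t_1}\big(\|\nh\zeta\|_2^2+\|v\|_\infty^2+\|\zeta\|_{2,\infty}^2\big)dt\le C,
\label{par1}\\
\int_\tau^{t_1}\|\eta\|_{L^2_zC^{1/4}(M)}^2dt\le\frac C\tau,\qquad0<\tau<t_1 .
\label{par2}
\end{gather}
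\end{proposition}

\begin{proof}
Test \eqref{eqzeta} with $\zeta$. By \eqref{GF} and \eqref{GN},
\[
\ddt\|\zeta\|_2^2+\|\nh\zeta\|_2^2\le C(1+U_4^4)(1+\|\zeta\|_2^2)+C\|\pz T\|_2^2 .
\]
The hypothesis, \eqref{basic} and \eqref{GN} bound $U_4$ in $L^4(0,t_1)$. Gr\"onwall's
inequality then bounds $\zeta$, $\nh\zeta$ and $\|v\|_{H^1}$ as claimed. Next,
$\|\pz\zeta\|_2\le C(\|\nh u\|_2+\|T\|_2)$, and \eqref{tr} gives
\[
\|v\|_\infty\le C(\|v\|_{\infty,4}+\|\nh v\|_{\infty,4})\le C(1+\|\zeta\|_{H^1}).
\]
So $\|v\|_\infty$ is bounded in $L^2(0,t_1)$.

By \eqref{GN} and \eqref{GF}, $U_6$ and $Z_6$ are bounded in $L^3(0,t_1)$, and
$\|F\|_2$ is bounded in $L^2(0,t_1)$. Apply Duhamel's formula to \eqref{eqzeta} for
each $z$, and take the $L^2_z$ norm. Lemma \ref{lemheat} yields
\[
\|\zeta(t)\|_{2,\infty}\le\|e^{t\Lh}\zeta(0)\|_{2,\infty}
+C\int_0^t\Big(\frac{U_6Z_6}{(t-s)^{5/6}}+\frac{\|F\|_2}{(t-s)^{1/2}}\Big)ds .
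\]
The first term is bounded in $L^2(0,t_1)$ by the last estimate of Lemma \ref{lemheat}.
Since $U_6Z_6$ is bounded in $L^{3/2}$, the same holds for the integral, by the
Hardy--Littlewood--Sobolev and Young inequalities. This proves \eqref{par1}.

For \eqref{par2}, choose $t_0\in(\tau/2,\tau)$ with $Z_6(t_0)\le C\tau^{-1/2}$.
Duhamel's formula from $t_0$ gives
\[
Z_6(t)\le C\tau^{-1/2}+C\int_{t_0}^t(t-s)^{-2/3}U_6Z_6\,ds,
\]
where the contribution of $F$, whose kernel $(t-s)^{-1/3}$ is square integrable, is
included in the first term. By the Hardy--Littlewood--Sobolev inequality,
\[
\|Z_6\|_{L^6(t_0,t)}\le C\tau^{-1/2}+C_*\|U_6Z_6\|_{L^2(t_0,t)},\qquad t_0<t\le t_1,
\]
and the left-hand side is finite for a regular solution. Divide $(t_0,t_1)$ into a
bounded number of intervals, on each of which $C_*\|U_6\|_{L^3}\le\frac12$. H\"older's
inequality and induction over these intervals give
$\|Z_6\|_{L^6(t_0,t_1)}\le C\tau^{-1/2}$. Thus
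$\|U_6Z_6\|_{L^2(t_0,t_1)}\le C\tau^{-1/2}$. Finally,
\[
\|\zeta(t)\|_{L^2_zC^{1/4}}\le\frac{C\tau^{-1/2}}{(t-t_0)^{7/24}}
+C\int_{t_0}^t\Big(\frac{U_6Z_6}{(t-s)^{23/24}}+\frac{\|F\|_2}{(t-s)^{5/8}}\Big)ds .
\]
Both kernels are integrable, so \eqref{par2} follows from Young's inequality.
\end{proof}

\subsection{A priori $L^\infty_t(H^1)$ estimate on $v$}

\begin{proposition}\label{propv}
Estimates \eqref{par1} and \eqref{par2} hold with $t_1=\TT$, and
\begin{equation}\label{vglob}
\sup_{0<t\le\TT}\Big(\|T\|_{q,\infty}+t^{\frac1{2q}}\|T\|_\infty\Big)
+\int_0^\TT\big(\|\nh u\|_2^2+\|w\|_\infty^2\big)dt\le C .
\end{equation}
All constants depend only on $q,h,f_0,M_1$ and $\TT$.
\end{proposition}

\begin{proof}
Test \eqref{equ} with $u$. The transport and Coriolis terms vanish. Integrating by
parts horizontally in the others, we obtain
\[
\ddt\|u\|_2^2+\frac32\|\nh u\|_2^2\le C\int_\Omega|v|^2|u|^2\,dxdz+C\|T\|_2^2 .
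\]
For $r\ge4$, H\"older's inequality and \eqref{GN} bound the integral by
\[
\|v\|_{\infty,r}^2\|u\|_{2,\frac{2r}{r-2}}^2\le
C\|v\|_{\infty,r}^2\|u\|_2^{2-\frac4r}(\|u\|_2+\|\nh u\|_2)^{\frac4r}.
\]
Hence, by Young's inequality, for a.e.\ $t$ and all $r\ge4$,
\begin{equation}\label{ur}
\ddt\|u\|_2^2+\|\nh u\|_2^2\le
C\Big(1+\|v\|_{\infty,r}^{\frac{2r}{r-2}}\Big)(1+\|u\|_2^2),
\end{equation}
with $C$ independent of $r$.

\emph{Step 1: short time estimate on $v$.} Let
$E(t)=\|u(t)\|_2^2+\int_0^t\|\nh u\|_2^2ds$. As long as $E\le M_1^2+1$, Proposition
\ref{proppar} and \eqref{tr} give $\|v\|_{\infty,4}\le C$. Then \eqref{ur} with $r=4$
gives $E(t)\le M_1^2+Ct$. By continuity, $E\le M_1^2+1$ on an interval $[0,t_1]$, with
$t_1\in(0,1]$ depending only on the permitted quantities. In particular \eqref{par1}
holds on $[0,t_1]$.

\emph{Step 2: boundedness of $T$.} Since $\nh\cdot v=\eta-\Phi$,
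\begin{equation}\label{winf}
\|w\|_\infty\le C(\|\zeta\|_{2,\infty}+\|T\|_{q,\infty}).
\end{equation}
Lemma \ref{lemcomp}, applied to $\pm T$ with $p=q$, thus yields
\[
\|T(t)\|_{q,\infty}\le C_1\exp\Big(C_1\int_0^t\|T\|_{q,\infty}^2ds\Big),
\qquad t\le t_1 .
\]
Consequently $\|T\|_{q,\infty}\le eC_1$ on $[0,t_2]$, where
$t_2=\min\{t_1,e^{-2}C_1^{-3}\}$. The second estimate of Lemma \ref{lemcomp} now gives
$\int_0^{t_2}\|T\|_\infty^{2q}dt\le C$. Because $\|T\|_\infty$ is nonincreasing, both
bounds on $T$ in \eqref{vglob} follow, on the whole interval $(0,\TT]$.

\emph{Step 3: global estimate on $u$.} By Steps 1 and 2 there is
$t_3\in(t_2/2,t_2)$ with $\|(v,T)(t_3)\|_\infty\le C$. Proposition \ref{propCLT}, applied
from time $t_3$, gives $\|v\|_r\le C\sqrt r$ on $[t_3,\TT]$. Integrating
$\pz\int_M|v|^rdx$ in $z$, we find
\[
\|v\|_{\infty,r}^r\le\frac1{2h}\|v\|_r^r+r\|v\|_{2r-2}^{r-1}\|u\|_2 ,
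\]
so that $\|v\|_{\infty,r}\le C\sqrt r\,(1+\|u\|_2^2)^{1/r}$. At each time choose
$r=4+\log(1+\|u\|_2^2)$. Then $\|v\|_{\infty,r}^2\le Cr$. As $r^{2/(r-2)}\le4$,
inequality \eqref{ur} becomes
\[
\ddt\|u\|_2^2+\|\nh u\|_2^2\le C(1+\|u\|_2^2)\big(4+\log(1+\|u\|_2^2)\big).
\]
This bounds $E$ on $[0,\TT]$. The remaining assertions follow from Proposition
\ref{proppar} and \eqref{winf}.
\end{proof}

\subsection{A priori estimate on the modulus of continuity of $T$}

In the rest of this section we assume that $\|(v_0,T_0)\|_{H^1}+[T_0]_q\le M_0$.
The horizontal mean of $T_0$ is bounded by $C\|T_0\|_{H^1}$, and
$\omega_q(1;T_0)\le2\omega_q(\frac12;T_0)\le C[T_0]_q$. Hence \eqref{M1} holds with
$M_1=CM_0$. Constants may now depend on $M_0$.

\begin{proposition}\label{propdini}
It holds that
\[
\sup_{0\le t\le\TT}\big([T(t)]_q+\|\nh v_T(t)\|_\infty\big)\le C.
\]
\end{proposition}

\begin{proof}
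Let $V(t)=\int_0^t\|\nh v_T\|_\infty ds$. This function is Lipschitz, since the
solution is regular. No constant below depends on $V$. Fix $\ell\in(0,1)$, and put
\[
\varepsilon=\omega_q(\ell;T_0)+\ell,\qquad\tau=\ell^{20}.
\]
We claim that, with $C$ independent of $\ell$,
\begin{equation}\label{claim}
\omega_q(r;T(t))\le C\varepsilon+C\ell^{-15}\big(e^{V(t)}r\big)^{1/4},
\qquad0<r\le1,\ \ 0\le t\le\TT .
\end{equation}

\emph{Step 1: doubling the horizontal variable.} For $x,y\in M$, let $d$ be their
distance on the torus, and write
\[
T_1=T(x,z,t),\quad T_2=T(y,z,t),\quad D=T_1-T_2,\quad\beta=w(x,z,t)-w(y,z,t).
\]
The operator
\[
\mathcal L=\partial_t+v(x,z,t)\cdot\nabla_x+v(y,z,t)\cdot\nabla_y+w(x,z,t)\pz-\pz^2
\]
satisfies $\mathcal LT_1=0$ and $\mathcal LT_2=-\mathcal LD=\beta\pz T_2$. Since $q>2$,
estimate \eqref{vglob} allows us to choose a constant $\kappa_0>0$ such that
$\kappa(t)=\kappa_0t^{1/2}$ satisfies $\kappa\|T\|_\infty^2\le\frac18$ on $(0,\TT]$. Set
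\[
g=1+\kappa T_2^2,\qquad H=gD^2 ,
\]
so that $D^2\le H\le\frac98D^2$. A direct computation gives
\begin{align*}
\mathcal LH={}&-2g|\pz D|^2-2\kappa D^2|\pz T_2|^2-8\kappa T_2D\,\pz D\,\pz T_2\\
&-2(g-\kappa T_2D)\beta D\,\pz T_2+\kappa'T_2^2D^2 .
\end{align*}
The third term is at most $2|\pz D|^2+\kappa D^2|\pz T_2|^2$. As
$|g-\kappa T_2D|\le2$, the fourth is at most $\kappa D^2|\pz T_2|^2+4\beta^2/\kappa$.
Therefore
\begin{equation}\label{LH}
\mathcal LH\le Ct^{-\frac12}\beta^2+Ct^{-\frac12-\frac1q}H .
\end{equation}
Define
\[
B=\varepsilon^2+\ell^{-30}e^{V(t)/2}d^{1/2},\qquad\Psi=\frac HB,\qquad
\Psi^*(z,t)=\sup_{x,y}\Psi,\qquad Y(t)=\|\Psi^*\|_{L^{q/2}_z}.
\]
To prove \eqref{claim}, it suffices to show that $Y\le C$ on $[0,\TT]$.

\emph{Step 2: the initial layer $t\le\tau$.} Let $S'$ be the mollification of $T_0$ in
$x$ at radius $\ell$, and let $S$ be the mollification of $S'$ in $z$ at radius
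$\ell^4$. The $H^1$ bound on $T_0$ implies
\[
\|S'\|_\infty\le C\ell^{-1},\qquad|S'(x,z)-S'(x,z')|\le C\ell^{-1}|z-z'|^{1/2}.
\]
Also $\|T_0-S'\|_{q,\infty}\le\omega_q(\ell;T_0)$. Consequently
\[
\|T_0-S\|_{q,\infty}\le C\varepsilon,\qquad\|\nh S\|_\infty\le C\ell^{-2},\qquad
\|\pz S\|_\infty+\|\pz^2S\|_\infty\le C\ell^{-9}.
\]
Thus $T-S$ satisfies \eqref{eqT} with a right-hand side bounded by
$C\ell^{-9}(1+\|v\|_\infty+\|w\|_\infty)$. By Lemma \ref{lemcomp} and Proposition
\ref{propv},
\[
\|T(t)-S\|_{q,\infty}\le C\varepsilon+C\ell^{-9}\tau^{1/2}\le C\varepsilon,
\qquad t\le\tau .
\]
Since $|D|\le2\|(T-S)(\cdot,z,t)\|_{L^\infty(M)}+C\ell^{-2}d$, we get $Y\le C$ on
$[0,\tau]$.

\emph{Step 3: the times $t\ge\tau$.} Let
$c(z,t)=\|\nh v_s(\cdot,z,t)\|_{L^\infty(M)}$, which is bounded in $L^2_tL^2_z$ by
Proposition \ref{propv}. The function $v(\cdot,z,t)$ has Lipschitz constant at most
$V'+c$, and so $\mathcal LB\ge-cB$ a.e. Moreover, $\nh\cdot v=\eta-\Phi$ gives
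\[
|\beta|\le C\|\eta\|_{L^2_zC^{1/4}}\,d^{1/4}+C\int_{-h}^h|D|\,dz,
\quad\text{whence}\quad
\frac{\beta^2}B\le C\ell^{30}\|\eta\|_{L^2_zC^{1/4}}^2+CY .
\]
As $B$ does not depend on $z$, it follows from \eqref{LH} that, for $t\ge\tau$,
\[
\mathcal L\Psi\le c\Psi+Ct^{-\frac12-\frac1q}(\Psi^*+Y)
+C\ell^{20}\|\eta\|_{L^2_zC^{1/4}}^2 .
\]
By \eqref{par2}, the integral of the last term over $(\tau,\TT)$ is at most $C$. The
function $\Psi$ has the regularity required in Lemma \ref{lemcomp}, because the
solution is regular and $d^{1/2}\in H^1(M\times M)$. That lemma, with $X=(x,y)$ and
$p=q/2>1$, gives
\[
Y(t)\le C+C\int_\tau^ts^{-\frac12-\frac1q}Y(s)\,ds .
\]
Since $\frac12+\frac1q<1$, Gr\"onwall's inequality yields $Y\le C$. This proves
\eqref{claim}.

\emph{Step 4: conclusion.} For $r<e^{-V(t)}$, take $\ell=(e^{V(t)}r)^{1/64}$ in
\eqref{claim}. This gives $\omega_q(r;T(t))\le C(\omega_q(\ell;T_0)+\ell)$. For larger
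$r$, use $\omega_q(r;T(t))\le2\|T\|_{q,\infty}\le C$. Integration with respect to
$dr/r$ shows that
\[
[T(t)]_q\le C([T_0]_q+1)+CV(t).
\]
For every $z$, the modulus of continuity of $\Phi(\cdot,z,t)$ is at most
$C\omega_q(r;T(t))$. By \eqref{dini}, therefore,
\[
V'(t)=\|\nh v_T(t)\|_\infty\le C[T(t)]_q\le C(1+V(t)),
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Overall a priori estimates}

\begin{proposition}\label{propall}
Estimate \eqref{main} holds for regular solutions.
\end{proposition}

\begin{proof}
Apply $\nh$ to \eqref{eqT}, test with $\nh T$, and integrate by parts in $z$ in the
term containing $\pz T\,\nh w$. Since $\nh T$ is odd in $z$, \eqref{tr} gives
\begin{align*}
\frac12\ddt\|\nh T\|_2^2+\|\pz\nh T\|_2^2
&\le\int_\Omega|\nh v||\nh T|^2dxdz+\int_\Omega T\,\pz(\nh w\cdot\nh T)\,dxdz\\
&\le C\big(\|\nh v\|_{2,\infty}\|\nh T\|_2
+\|T\|_{2,\infty}\|\nh^2v\|_2\big)\|\pz\nh T\|_2 .
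\end{align*}
We have $\|\nh^2v\|_2\le C(\|\nh\zeta\|_2+\|\nh T\|_2)$ and $\|T\|_{2,\infty}\le C$.
By Propositions \ref{propv} and \ref{propdini}, $\|\nh v\|_{2,\infty}$ is bounded in
$L^2(0,\TT)$. Gr\"onwall's inequality thus bounds $\nh T$ in $L^\infty_tL^2$, and
$\pz\nh T$ and $\nh^2v$ in $L^2_tL^2$.

Testing \eqref{eqT} with $-\pz^2T$ gives
\[
\ddt\|\pz T\|_2^2+\|\pz^2T\|_2^2\le2\|v\|_\infty^2\|\nh T\|_2^2
+2\|w\|_\infty^2\|\pz T\|_2^2 ,
\]
which bounds $\pz T$ in $L^\infty_tL^2$ and $\pz^2T$ in $L^2_tL^2$. Finally, for
$f=v,T$,
\[
\|(v\cdot\nh)f+w\pz f\|_2\le(\|v\|_\infty+\|w\|_\infty)\|f\|_{H^1}.
\]
The bounds on $\partial_tv$ and $\partial_tT$ follow by testing \eqref{eqv} and
\eqref{eqT} with these functions; the surface pressure drops out by \eqref{eqw}. The
other terms in \eqref{main} were estimated in Propositions \ref{propv} and
\ref{propdini}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

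\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Global existence.} Mollify $(v_0,T_0)$ with a nonnegative kernel that is even
in $z$. The mollified data are smooth and admissible, and they converge in $H^1$.
By Minkowski's inequality, mollification increases neither the $H^1$ norm nor
$[T_0]_q$. The corresponding regular solutions therefore satisfy \eqref{main} and
\eqref{vglob} uniformly. By Lemma \ref{lemcpt} and a diagonal argument, a subsequence
converges to a global strong solution. For each $t$, a further subsequence of the
temperatures converges a.e. Hence, by Fatou's lemma, the limit satisfies \eqref{main}
and $\sup_{t\le\TT}\|T\|_{q,\infty}\le C$.

\textbf{Uniqueness and continuous dependence.} Let $(v_2,T_2)$ be a solution just
constructed, and let $(v_1,T_1)$ be any strong solution on $(0,\TT)$. Write
$v=v_1-v_2$, $w=w_1-w_2$ and $T=T_1-T_2$. In the energy identities for $v$ and $T$,
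transport by $(v_1,w_1)$ contributes nothing. Indeed, for a.e.\ $t$ this field is
divergence free and belongs to $L^3$, while $v,T\in H^1$. Thus
\begin{align*}
\frac12\ddt\|v\|_2^2+\|\nh v\|_2^2\le{}&\|\nh v_2\|_{\infty,2}\|v\|_{2,4}^2
+\|w\|_{\infty,2}\|\pz v_2\|_{2,4}\|v\|_{2,4}\\
&+C\|T\|_2\|\nh v\|_2 .
\end{align*}
Below, $k(t)$ denotes a nonnegative function whose norm in $L^1(0,\TT)$ is controlled
by $\mathcal S_\TT(v_i,T_i)$, $i=1,2$, and $\sup_t\|T_2\|_{2,\infty}$. Since
$\|w\|_{\infty,2}\le C\|\nh v\|_2$, Lemma \ref{lemineq} and Young's inequality give
\begin{equation}\label{diffv}
\ddt\|v\|_2^2+\|\nh v\|_2^2\le k(t)\|(v,T)\|_2^2 .
\end{equation}
For the temperature,
\begin{align*}
\frac12\ddt\|T\|_2^2+\|\pz T\|_2^2
&=-\int_\Omega T\,v\cdot\nh T_2\,dxdz+\int_\Omega T_2\,\pz(wT)\,dxdz\\
&\le C\|v\|_{2,\infty}\|\pz\nh T_2\|_2\|T\|_2
+C\|T_2\|_{2,\infty}\|\nh v\|_2\|\pz T\|_2 .
\end{align*}
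Estimating $\|v\|_{2,\infty}$ by \eqref{BG}, we obtain for all $\lambda\ge2$
\[
\ddt\|T\|_2^2\le C_2\|\nh v\|_2^2
+k(t)\big(\|(v,T)\|_2^2\log\lambda+\lambda^{-2}\big),
\]
where we may assume $C_2\ge1$. Add $C_2$ times \eqref{diffv}. For $\epsilon>0$, put
$E=C_2\|v\|_2^2+\|T\|_2^2+\epsilon$ and choose $\lambda^2=4+1/E$. Then
\[
E'\le k(t)\,E\log(4+1/E).
\]
Since $\int_0^1\frac{dE}{E\log(4+1/E)}=\infty$, Osgood's lemma shows that
$\sup_{t\le\TT}E(t)\to0$ as $E(0)\to0$. Letting $\epsilon\to0$ gives uniqueness and, in
view of \eqref{main}, continuous dependence.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[\frac14,\frac34]$. For $N\in\mathbb N$, define
\[
P_N(x,z)=\chi(\sigma)\cos2\phi\,\sin\frac{\pi z}h\quad\text{for}\quad
x=\tfrac14e^{-N\sigma+i\phi},\ \ 0<\sigma<1 .
\]
Set $P_N=0$ elsewhere in $[-\frac12,\frac12]^2$, and extend it periodically. This
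function is smooth, odd in $z$, and invariant under $x\mapsto-x$. It satisfies
\[
\|P_N\|_\infty+\|\pz P_N\|_\infty\le C,\qquad\|\nh P_N\|_2\le C\sqrt N,\qquad
\|\nh P_N\|_\infty\le Ce^N .
\]
For $\delta>0$ and an integer $1\le n\le N$, put
\[
\Pi_N(x,z)=\epsilon P_N(nx,z),\qquad\epsilon=\frac\delta{n\sqrt N}.
\]
Increments of $\Pi_N$ over a distance $r$ are at most $C\epsilon\min\{1,e^{2N}r\}$.
Hence
\begin{equation}\label{Pi}
\|\Pi_N\|_{H^1}+\|\Pi_N\|_\infty\le C\delta,\qquad
\|\Pi_N\|_{\log,\gamma}\le C\delta\,\frac{N^{\gamma-1/2}}n\quad(0<\gamma<1).
\end{equation}

\begin{proposition}\label{propinf}
Fix $\delta>0$, and let $n=n_N$ satisfy $n_N/\sqrt N\to0$. Let $T_*$ be smooth,
periodic, odd in $z$ and invariant under $x\mapsto-x$. Assume that $n_N\equiv1$ or
$T_*=0$. Let $(v^N,T^N)$ be the regular solution with data $(0,T_*+\Pi_N)$. Then, for
every $\tau>0$,
\[
\lim_{N\to\infty}\ \sup_{0\le t\le\tau}\|\nh T^N(t)\|_2=\infty .
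\]
\end{proposition}

\begin{proof}
Suppose that $\|\nh T^N\|_2\le K$ on $[0,\tau]$ along a subsequence. We omit the
superscript $N$. Constants may depend on $K,\delta,\tau,T_*$ and on the test function
chosen below, but not on $N$.

By uniqueness, the solution is $\frac1n$-periodic in $x$, with $T(-x)=T(x)$ and
$v(-x)=-v(x)$. By \eqref{Pi}, we have $\|T\|_\infty\le C$, and \eqref{M1} holds
uniformly in $N$, say with $q=4$. Proposition \ref{propv}, which uses no Dini
condition, shows that
\begin{equation}\label{kN}
k_N(t):=1+\|\zeta\|_{2,\infty}+\|w\|_\infty+\|\nh\zeta\|_2
\quad\text{is bounded in }L^2(0,\tau).
\end{equation}
Note also that $\|\nh\cdot v\|_{2,\infty}+\|\nh^2v\|_2\le Ck_N$.

\emph{Step 1: change of variables.} Let $A=N\epsilon=\delta\sqrt N/n$, so that
$A\to\infty$. For a function $g(x,z,t)$, let $g^\sharp(\sigma,\phi,z,s)$ be its value at
\[
x=\frac1{4n}e^{-N\sigma+i\phi},\qquad t=\frac sA .
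\]
The variables $(\sigma,\phi,z)$ range over
$Q=(0,1)\times(\mathbb R/2\pi\mathbb Z)\times(-h,h)$. If $g$ is $\frac1n$-periodic in
$x$, conformal invariance of the Dirichlet integral gives, for each $z$ and $s$,
\begin{equation}\label{conf}
\iint\Big(|\partial_\phi g^\sharp|^2+\frac{|\partial_\sigma g^\sharp|^2}{N^2}\Big)
d\sigma d\phi\le\frac1{Nn^2}\int_M|\nh g|^2dx
=\frac{\epsilon^2}{\delta^2}\int_M|\nh g|^2dx .
\end{equation}
Denote the mean in $\phi$ by $\langle\cdot\rangle$, and define
\begin{equation}\label{fa}
f_N=\frac{T^\sharp-\langle T^\sharp\rangle}\epsilon,\qquad
a_N(\sigma,z,s)=\int_0^\sigma\big\langle e^{2i\phi}\,\mathcal If_N\big\rangle
(\sigma',z,s)\,d\sigma' .
\end{equation}
By \eqref{conf} and the Poincar\'e inequality on the circle, for $s\le A\tau$,
\begin{equation}\label{fb}
\|f_N\|_{L^2(Q)}\le\|\partial_\phi f_N\|_{L^2(Q)}\le\frac K\delta,\qquad
\|a_N\|_{L^\infty}+\|\partial_\sigma a_N\|_{L^2}\le C .
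\end{equation}
When $n=1$ we have $|T_*^\sharp-\langle T_*^\sharp\rangle|\le Ce^{-N\sigma}$. In both
cases, therefore,
\[
\|f_N(0)-f^{\rm in}\|_{L^1(Q)}\le\frac CA,\qquad
f^{\rm in}:=\chi(\sigma)\cos2\phi\,\sin\frac{\pi z}h .
\]

Apply Lemma \ref{lemBS} to $\Phi(\cdot,z,t)$, noting that
$\bar y^{-2}dy=Ne^{2i\phi}d\sigma d\phi$. Since $v_s$ is odd in $x$, we also have
$|v_s|\le|x|\,\|\nh v_s(\cdot,z,t)\|_{L^\infty(M)}$. Thus
\begin{equation}\label{vx}
\Big(\frac vx\Big)^\sharp=Aa_Ne^{-2i\phi}+R_N,\qquad
\|R_N\|_{L^2_zL^\infty_{\sigma,\phi}}\le Ck_N(s/A).
\end{equation}
In the new variables,
$v\cdot\nh=-\operatorname{Re}(v/x)N^{-1}\partial_\sigma
+\operatorname{Im}(v/x)\partial_\phi$. Dividing \eqref{eqT} by $\epsilon A$, we obtain
\begin{align}
\frac{\partial_sT^\sharp}\epsilon
+\operatorname{Im}(a_Ne^{-2i\phi})\,\partial_\phi f_N
={}&\frac1A\operatorname{Re}(a_Ne^{-2i\phi})\,\partial_\sigma T^\sharp\notag\\
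&+\frac1{\epsilon A}\Big(\operatorname{Re}R_N\,\frac{\partial_\sigma T^\sharp}N
-\operatorname{Im}R_N\,\partial_\phi T^\sharp\Big)\label{resc}\\
&+\frac1{\epsilon A}\big(\pz^2T-\pz(wT)-T\,\nh\cdot v\big)^\sharp .\notag
\end{align}

\emph{Step 2: passage to the limit.} Test \eqref{resc} with a smooth function
$\psi(\sigma,\phi,z)$ that is periodic in $\phi$ and $z$, compactly supported in
$\sigma$, and satisfies $\langle\psi\rangle=0$. We estimate the three terms on the right.

In the first, integrate by parts in $\sigma$. By \eqref{fb} and
$\|T\|_\infty\le C$, the result is $O(1/A)$. The second is $O(k_N/A)$ by \eqref{conf} and
\eqref{vx}. In the third, move all $z$ derivatives onto $\psi$. These derivatives of
$\psi$ have zero mean in $\phi$. By the Poincar\'e inequality and \eqref{conf}, this
term is therefore at most
\[
\frac CA\Big(\|\nh T\|_{1,2}+\|\nh(wT)\|_{1,2}+\|\nh(T\,\nh\cdot v)\|_{1,2}\Big)
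\le\frac CA\,k_N .
\]
By \eqref{kN}, $\int_0^sA^{-1}k_N(s'/A)\,ds'\le C\sqrt{s/A}$. Consequently,
\begin{equation}\label{weak}
\int_Q\big(f_N(s)-f_N(0)\big)\psi
+\int_0^s\!\!\int_Q\operatorname{Im}(a_Ne^{-2i\phi})\,\partial_\phi f_N\,\psi
=O\big(\sqrt{s/A}\big).
\end{equation}

By \eqref{fb}, the double integral in \eqref{weak} is Lipschitz in $s$, uniformly in
$N$. The functions $\psi$ are dense among the functions in $L^2(Q)$ with zero mean in
$\phi$. By the Arzel\`a--Ascoli theorem, there is a subsequence along which
$f_N(s)\rightharpoonup f(s)$ in $L^2(Q)$, locally uniformly in $s\in[0,\infty)$.

By \eqref{fa}, $a_N(\sigma,z,s)$ is the pairing of $f_N(s)$ with a kernel that depends
continuously, in $L^2(Q)$, on $(\sigma,z)\in[0,1]\times[-h,h]$. Hence $a_N$ converges,
uniformly for bounded $s$, to the bounded continuous function
\begin{equation}\label{a}
a(\sigma,z,s)=\int_0^\sigma\big\langle e^{2i\phi}\,\mathcal If\big\rangle\,d\sigma' .
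\end{equation}
We may now pass to the limit in \eqref{weak}. With
$U=\operatorname{Im}(ae^{-2i\phi})$, we get
\begin{equation}\label{lim}
\partial_s(\partial_\phi f)+\partial_\phi(U\partial_\phi f)=0,\qquad
f(0)=f^{\rm in},\qquad\sup_{s\ge0}\|\partial_\phi f(s)\|_{L^2(Q)}\le\frac K\delta .
\end{equation}

\emph{Step 3: solution of the limit system.} For a.e.\ $(\sigma,z)$, the equation in
\eqref{lim} is a continuity equation on the circle, with a velocity that is smooth in
$\phi$. Let $\Theta_s$ be the flow of $U$. By uniqueness for this linear equation,
$f(s)=f^{\rm in}\circ\Theta_s^{-1}$ up to a term independent of $\phi$.

Write $a=a_1+ia_2$, so that $U=-a_1\sin2\phi+a_2\cos2\phi$. The flow $\Theta^0_s$ of
$-a_1\sin2\phi$ commutes with $\phi\mapsto-\phi$, and so
$\langle\sin2\phi\;f^{\rm in}\circ(\Theta_s^0)^{-1}\rangle=0$. On a bounded interval
$[0,S]$, the maps $\Theta_s^{-1}$ and $(\Theta^0_s)^{-1}$ differ by at most
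$C_S\int_0^s\|a_2\|_{L^\infty}ds'$. Then \eqref{a} gives
$\|a_2(s)\|_{L^\infty}\le C_S\int_0^s\|a_2\|_{L^\infty}ds'$. Hence $a_2=0$, and $a$ is
real.

Let $b(\sigma,z,s)=\int_0^sa\,ds'$. Then $\tan\Theta_s(\phi)=e^{-2b}\tan\phi$. Up to a
term independent of $\phi$, we thus have
\[
f=\chi(\sigma)\sin\frac{\pi z}h\,H_b(\phi),\qquad
H_b(\phi)=\frac{\cos^2\phi-e^{4b}\sin^2\phi}{\cos^2\phi+e^{4b}\sin^2\phi}.
\]
The function $H_b$ is a strictly increasing function of $\cos2\phi$, and
$\langle\cos2\phi\rangle=0$. Therefore $\mu(b):=\langle H_b\cos2\phi\rangle$ is positive,
and it is continuous in $b\in\mathbb R$. By \eqref{a},
\begin{equation}\label{az}
\pz a(\sigma,z,s)=\sin\frac{\pi z}h\int_0^\sigma\chi(\sigma')\,
\mu\big(b(\sigma',z,s)\big)\,d\sigma' .
\end{equation}
Moreover, $H_b(0)=1$, $H_b(\frac\pi2)=-1$, and $H_b$ vanishes at
$\phi=\arctan e^{-2b}$. So $H_b$ changes by $1$ over an interval of length at most
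$e^{-2|b|}$, which implies $\int|H_b'|^2d\phi\ge e^{2|b|}$. The bound in \eqref{lim} now
gives
\begin{equation}\label{eb}
\int_{1/4}^{3/4}\int_{h/8}^{7h/8}e^{2|b(\sigma,z,s)|}\,dz\,d\sigma\le C
\qquad\text{for all }s\ge0 .
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{eb} and Chebyshev's inequality, there is
$L$ such that, for every $s$, one has $|b|\le L$ on at least half of the rectangle
$[\frac14,\frac12]\times[\frac h4,\frac{3h}4]$. Since $\mu$ has a positive minimum on
$[-L,L]$, equation \eqref{az} yields a constant $c_0>0$ with
\[
a(\sigma,\tfrac{3h}4,s)-a(\sigma,\tfrac h4,s)\ge2c_0,\qquad
\sigma\in[\tfrac12,\tfrac34],\ \ s\ge0 .
\]
For these $\sigma$, it follows that
$b(\sigma,\frac{3h}4,s)-b(\sigma,\frac h4,s)\ge2c_0s$. By \eqref{az}, $b$ is
nondecreasing in $z\in(0,h)$. Hence $|b|\ge c_0s$ throughout at least one of the
intervals $[\frac h8,\frac h4]$ and $[\frac{3h}4,\frac{7h}8]$. The left-hand side of
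\eqref{eb} is then at least $\frac h{32}e^{2c_0s}$, which is impossible for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Norm inflation.} The norms $\|\cdot\|_{\log,\gamma}$ increase with $\gamma$, so
we may assume that $\frac12\le\gamma<1$. Take $T_*=0$ and
$n_N=\lceil N^{\gamma-1/2}\rceil$. Then $n_N/\sqrt N\to0$, and \eqref{Pi} gives
$\|\Pi_N\|_{H^1}+\|\Pi_N\|_{\log,\gamma}\le C\delta$. Fix $\delta$ with
$C\delta\le\varepsilon$. By Proposition \ref{propinf} with $\tau=\varepsilon$, the
datum $T_0=\Pi_N$ has the required properties for large $N$.

\textbf{Non-existence.} For $K\in\mathbb N$, let $\mathcal F_K$ be the set of
$T_0\in\mathcal X$ for which $(0,T_0)$ generates a strong solution on $(0,1/K)$ with
$\mathcal S_{1/K}\le K$. Every $T_0\in\mathcal X$ that generates a strong solution on
some interval belongs to one of these sets. By Lemma \ref{lemcpt}, each
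$\mathcal F_K$ is closed.

Suppose that $\mathcal F_K$ has nonempty interior. Then it contains a ball centered at
a smooth function $T_*$. By \eqref{Pi} with $n=1$ and $\gamma=\frac12$, there is
$\delta>0$ such that $T_*+\Pi_N\in\mathcal F_K$ for all $N$. By the uniqueness
assertion of Theorem \ref{thm1}, the corresponding strong solutions are the regular
ones. Thus $\|\nh T^N\|_2\le K$ on $[0,1/K]$ for all $N$, contrary to Proposition
\ref{propinf}. Hence $\bigcup_K\mathcal F_K$ is meagre. By Baire's theorem, its
complement is dense in the Banach space $\mathcal X$, and in particular is not empty.
\end{proof}

\end{document}
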